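\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsfonts}
\usepackage[margin=2.8cm]{geometry}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\jx}{\langle x\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\arccosh}{arccosh}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\Arg}{Arg}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}

\begin{document}

\title[The algebraic soliton under non-decaying perturbations]
{Orbital stability of the algebraic soliton of the derivative nonlinear
Schr\"odinger equation under non-decaying perturbations}
\author{Claude}
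\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the algebraic soliton of the cubic derivative nonlinear Schr\"odinger
equation is stable, modulo phase and translation only, under perturbations that need
not decay at infinity. If $\xi>0$, a perturbation $e^{i\xi x}h$ with
$\|h\|_{L^\infty}+\|h'\|_{L^2}\le\delta$ leaves the solution within $C\delta^{1/2}$ of the
orbit in $L^\infty$ for all time. For every $\xi\le0$ stability fails. In the spaces
$e^{2ix}(\dot H^1\cap L^p)$, $2\le p\le\infty$, where $e^{2ix}$ is the carrier wave of the
soliton, stability holds exactly for $p=2$ and $p=4$. For $p=4$ the distance to the orbit
is $O(\delta^{3/8})$. Both exponents are optimal. The main tool is a sharp bound for the
$L^\infty$ norm of a solution by a conserved spectral quantity.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the derivative nonlinear Schr\"odinger equation
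\begin{equation}\label{DNLS}
\left\{\aligned
&i\partial_tu+\partial_x^2u+i\partial_x(|u|^2u)=0,\qquad t\in\R,\ x\in\R,\\
&u(0,x)=u_0(x).
\endaligned\right.
\end{equation}
The reflection $x\mapsto-x$ gives the form of the equation used in \cite{KW}.

Global well-posedness in $H^1$ was obtained by Hayashi and Ozawa \cite{HO} for mass below
$2\pi$ and by Wu \cite{Wu} for mass below $4\pi$. For arbitrary mass it is due to Jenkins,
Liu, Perry and Sulem \cite{JLPS} in a weighted space, to Bahouri and Perelman \cite{BP} in
$H^{1/2}$, and to Harrop-Griffiths, Killip, Ntekoume and Vi\c{s}an \cite{HKNV} in $L^2$.
Data in the Schwartz class $\cS$ give global Schwartz solutions; see \cite[Section 1]{HKNV}.
Molinet and Tanaka \cite{MT} developed a local theory for non-decaying data.

Let $\Omega$ be the open first quadrant of $\C$. For $\nu=\alpha+i\beta\in\Omega$ and
$z=\nu^2$, equation \eqref{DNLS} has the soliton $e^{4i|z|^2t}Q_\nu(x-4t\Re z)$, where
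\[
Q_\nu=4\alpha\,\omega_\nu\frac{1-i\tau_\nu}{(1+i\tau_\nu)^2},\qquad
\tau_\nu=\frac\alpha\beta\tanh(4\alpha\beta x),\qquad
\omega_\nu=e^{2ix\Re z}\sech(4\alpha\beta x).
\]
These solitons are orbitally stable in $H^1$, by Guo and Wu \cite{GW} and Colin and Ohta
\cite{CO}. Near $\nu=1$ we have $|Q_\nu|+|Q_\nu'|\lesssim\jx^{-1}$, so as $\nu\to1$ the
profile converges in $H^1\cap W^{1,\infty}$ to the \emph{algebraic soliton}
\[
Q(x)=4e^{2ix}\frac{1-4ix}{(1+4ix)^2}.
\]
We write $\cO=\{e^{i\theta}Q(\cdot-y):\theta,y\in\R\}$ for its orbit. All other algebraic
solitons are rescalings of this one. The conserved mass, momentum and energy are
\[
M=\int|u|^2,\qquad P=\int\Im(\bar uu')+\tfrac12|u|^4,\qquad
E=\int|u'|^2+\tfrac32|u|^2\Im(\bar uu')+\tfrac12|u|^6 .
\]
Since $M(Q)=4\pi$ and $P(Q)=E(Q)=0$, they do not detect the scale of $Q$.

Kwon and Wu \cite{KW} proved that a solution starting $H^1$-close to $Q$ is close to $\cO$
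up to an uncontrolled rescaling, at those times at which its $L^6$ norm is not small. Kim
\cite{Kim} removed the last condition for data with nonpositive energy and momentum. Shen,
Wu and Yang \cite{SWY} recently proved orbital stability in $H^1$ without rescaling or
further conditions. All these proofs use that the mass of the solution is close to $4\pi$.

The variational problem behind $Q$, however, contains no mass term. For $u=e^{2ix}w$, the
action is
\begin{equation}\label{action}
S(u):=E-4P+4M=\int\big|w'+\tfrac{3i}4|w|^2w\big|^2+|w|^4-\tfrac1{16}|w|^6 ,
\end{equation}
and its natural domain is $w\in\dot H^1\cap L^4$. We show that stability holds in this
space, and also for perturbations that do not decay at all, such as plane waves and steps.
For $\xi\in\R$ and $2\le p\le\infty$, define spaces $Z_\xi$ and $X_p$ by the norms
\[
\|f\|_{Z_\xi}=\|f\|_{L^\infty}+\|f'-i\xi f\|_{L^2},\qquad
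\|f\|_{X_p}=\|f\|_{L^p}+\|f'-2if\|_{L^2}.
\]
Thus $H^1=X_2\subset X_4\subset X_\infty=Z_2$. A \emph{solution in $Z_\xi$} is a continuous
function on $\R^2$ that satisfies \eqref{DNLS} in distributions and for which
$\|u(t)\|_{Z_\xi}$ is locally bounded.

\begin{thm}\label{thm:main}
Let $\xi>0$. There are $\delta_0,C>0$, depending only on $\xi$, with the following
property. If $0<\delta\le\delta_0$ and $u_0=Q+e^{i\xi x}h$, where
\begin{equation}\label{H}
\|h\|_{L^\infty}^2+|h(0)|+\|h'\|_{L^2}\le\delta,
\end{equation}
then \eqref{DNLS} has a unique solution in $Z_\xi$, and
\[
\sup_{t\in\R}\ \dist_{L^\infty}(u(t),\cO)\le C\delta^{1/2}.
\]
\end{thm}

\noindent Condition \eqref{H} holds whenever $\|u_0-Q\|_{Z_\xi}\le\delta/2\le1$. On the
domain of the action we obtain stability with the same norm for data and solution.

\begin{thm}\label{thm:energy}
If $\|u_0-Q\|_{X_4}\le\delta$ and $\delta$ is sufficiently small, then
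\[
\sup_{t\in\R}\ \dist_{X_4}(u(t),\cO)\le C\delta^{3/8}.
\]
\end{thm}

\noindent Together with conservation of mass, Theorem \ref{thm:energy} implies the $H^1$
stability theorem of \cite{SWY}, and hence that of \cite{KW}; see the end of Section
\ref{sec:stab}. Our last theorem shows that the exponents, the range of $\xi$ and the
integrability conditions are optimal.

\begin{thm}\label{thm:sharp}
\begin{enumerate}
\item[(i)] For each small $\delta>0$ there are a Schwartz solution $u$ and a time $t>0$ with
\[
\|u_0-Q\|_{H^1}\le\delta,\qquad \dist_{L^\infty}(u(t),\cO)\ge c\delta^{1/2},\qquad
\dist_{L^4}(u(t),\cO)\ge c\delta^{3/8}.
\]
\item[(ii)] Let $\xi\le0$, $2<p\le\infty$ and $\delta,\Lambda>0$. There are a Schwartz
solution $u$ and a time $t>0$ with
\[
\|u_0-Q\|_{Z_\xi}+\|u_0-Q\|_{W^{1,p}}\le\delta,\qquad\|u(t)\|_{L^\infty}\ge\Lambda .
\]
So Theorem \ref{thm:main} fails for every $\xi\le0$. It also fails for every $\xi$ if
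$\|h'\|_{L^2}$ is replaced by $\|h'\|_{L^p}$ with $p>2$.
\item[(iii)] Let $2\le p\le\infty$. The orbit $\cO$ is stable in $X_p$ if and only if
$p\in\{2,4\}$.
\end{enumerate}
\end{thm}

The proofs use the Kaup--Newell problem \cite{KN}, which we write as
\begin{equation}\label{KN}
\psi'=\begin{pmatrix}ik&\mu u\\ \mu\bar u&-ik\end{pmatrix}\psi,\qquad
k=\mu^2,\quad\mu\in\overline\Omega .
\end{equation}
For $u\in\cS$, let $\psi^\pm$ be the Jost solutions, normalized by
$e^{ikx}\psi^-\to(0,1)^T$ as $x\to-\infty$ and $e^{-ikx}\psi^+\to(1,0)^T$ as $x\to+\infty$.
The function $a(k)=a_u(k)=\det(\psi^+,\psi^-)$ is holomorphic in the upper half-plane
$\C_+$ and is conserved by \eqref{DNLS}. We call $u$ \emph{regular} if $a$ extends
holomorphically to a neighborhood of $\overline{\C_+}$. In that case $a$ has finitely many
zeros $k_j\in\C_+$, listed with multiplicity, and we set
\[
\cA(u)=4\sum_j\Re\sqrt{k_j}
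+\frac1\pi\int_0^\infty\arccos\frac1{|a(k)|}\,\frac{dk}{\sqrt k}
+\frac1\pi\int_{-\infty}^0\arccosh\frac1{|a(k)|}\,\frac{dk}{\sqrt{|k|}} .
\]

\begin{prop}\label{prop:amp}
Every regular $u\in\cS$ satisfies $\|u\|_{L^\infty}\le\cA(u)$.
\end{prop}

\noindent Equality holds for every $Q_\nu$. The useful feature of $\cA$ is that $\arccos$ is
bounded. A short interval of positive $k$ therefore contributes little, however much mass it
carries. The next result estimates $\cA$ near $Q$.

\begin{prop}\label{prop:spec}
Let $\xi>0$, and let $h\in C_c^\infty$ satisfy \eqref{H} with $\delta$ small in terms of
$\xi$. Let $u=Q_{1+i\beta_0}+e^{i\xi x}h$, where $0<\beta_0\le\delta$ and
$\operatorname{supp}h\subset[-1/\beta_0,1/\beta_0]$. Then $u$ is regular, and $a_u$ has a
zero $z\in\C_+$ such that
\[
|z-1|\le C\delta^{1/2},\qquad \cA(u)-4\Re\sqrt z\le C\delta^{1/2}.
\]
The constant $C$ depends only on $\xi$.
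\end{prop}

To deduce stability we remove the zero $z$ by a Darboux transformation. The two propositions
show that what remains is uniformly small for all time, and the inverse transformation then
recovers the soliton. This scheme of removal and reconstruction was used by Mizumachi and
Pelinovsky \cite{MP} for the cubic NLS, and in \cite{YFL,SWY} for \eqref{DNLS}. In those works
the remainder is controlled through its small mass; Propositions \ref{prop:amp} and
\ref{prop:spec} replace that step.

Some other ideas have antecedents. Amplitude bounds of the type of Proposition
\ref{prop:amp} are known for finite-gap solutions \cite{BT,Wr}, and our proof is in the
spirit of the trace formulas of Gesztesy and Simon \cite{GS}. Proposition \ref{prop:spec}
uses a local version of the sum rule method of Deift and Killip \cite{DK}. The bifurcation of
an eigenvalue from the algebraic soliton was studied in \cite{KPR}.

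Sections \ref{sec:amp} and \ref{sec:spec} contain the proofs of the two propositions.
Theorems \ref{thm:main} and \ref{thm:energy} are proved in Section \ref{sec:stab}, and
Theorem \ref{thm:sharp} in Section \ref{sec:sharp}. Implicit constants may depend on $\xi$
and $p$, and $\sigma_3=\operatorname{diag}(1,-1)$.

\section{Proof of Proposition \ref{prop:amp}}\label{sec:amp}

We use the following standard facts for $u\in\cS$. They can be found in
\cite[Section 2.1]{BP} and \cite[Section 2]{PSS}, where the spectral parameter is
$\lambda=i\mu$ and $\psi_1$ is multiplied by $i$. The vectors $\psi^\pm(x)$ are holomorphic
in $\mu\in\Omega$ and continuous on $\overline\Omega$. For $\pm k>0$ there is $b=b(k)$ with
\begin{equation}\label{scat}
\psi^-=a\,\big(\pm\overline{\psi_2^+},\overline{\psi_1^+}\big)^T+b\,\psi^+,\qquad
|a|^2\mp|b|^2=1=|\psi_1^+|^2\mp|\psi_2^+|^2 .
\end{equation}
As $|k|\to\infty$ in $\overline{\C_+}$,
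\begin{equation}\label{expand}
\log a(k)=\frac i2M+\frac{iP}{4k}+\frac{iE}{8k^2}+O(|k|^{-3}).
\end{equation}
In the same limit,
\begin{equation}\label{weyl}
\frac{\psi_1^-}{\psi_2^-}=\frac{iu}{2\mu}+O(|\mu|^{-3}),\qquad
\frac{\psi_2^+}{\psi_1^+}=-\frac{i\bar u}{2\mu}+O(|\mu|^{-3}).
\end{equation}
Indeed, $r=\mu\psi_1^-/\psi_2^--\frac i2u$ solves
$r'=2ikr-\frac i2u'-\bar u(\frac i2u+r)^2$ with $r(-\infty)=0$. An integration by parts in
Duhamel's formula and Gronwall's inequality give $r=O(1/|k|)$. The second ratio is treated
in the same way.

Fix $x$. A constant phase in $u$ does not affect $a$, so we may assume $u(x)=-i|u(x)|$.
Evaluating the Jost solutions at $x$, define
\[
G(\mu)=\frac{(\psi_1^-+\psi_2^-)(\psi_1^++\psi_2^+)}{a(\mu^2)} .
\]
By \eqref{weyl},
\begin{equation}\label{Ginf}
\log G(\mu)=\frac{|u(x)|}\mu+O(|\mu|^{-2})\qquad(|\mu|\to\infty).
\end{equation}
Write $s=\psi_1^++\psi_2^+$ and $d=\psi_1^+-\psi_2^+$. For $k>0$, \eqref{scat} gives
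$s\ne0$ and $G=|s|^2\big(1+\frac{bs}{a\bar s}\big)$. Hence
\begin{equation}\label{Greal}
\Re G>0,\qquad|\Arg G|\le\arcsin\frac{|b|}{|a|}=\arccos\frac1{|a|}\qquad(k>0).
\end{equation}
For $k<0$ it gives $aG=a\bar ds+bs^2$ and $|s|^2+|d|^2=2$. Putting $|s|=\sqrt2\cos\phi$ with
$\phi\in[0,\frac\pi2]$, we find $|aG|\le|a|\sin2\phi+|b|(1+\cos2\phi)\le1+|b|$. Hence
\begin{equation}\label{Gimag}
\log|G|\le\log\frac{1+|b|}{|a|}=\arccosh\frac1{|a|}\qquad(k<0).
\end{equation}

Let $\sigma>0$. In the quadrant $\{\Re\mu\ge\sigma,\ \Im\mu\ge0\}$ the function $G$ has
finitely many zeros and poles, and none of them is real. Cut the quadrant horizontally from
each of them to its vertical side, integrate $\log G$ around the boundary, and take imaginary
parts (Littlewood's lemma). By \eqref{Ginf} the arc at infinity contributes
$\frac\pi2|u(x)|$, so
\begin{multline*}
\frac\pi2|u(x)|=\int_0^\infty\log|G(\sigma+iy)|\,dy-\int_\sigma^\infty\Arg G(\mu)\,d\mu\\
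+2\pi\sum_{\text{poles}}(\Re\mu-\sigma)-2\pi\sum_{\text{zeros}}(\Re\mu-\sigma).
\end{multline*}
The poles are among the points $\sqrt{k_j}$. We discard the last sum and let $\sigma\to0$.
For large $y$ the first integrand is $O(y^{-2})$, uniformly in $\sigma\le1$. On bounded
intervals $\log|aG|$ is bounded above, so Fatou's lemma applies to it, and $\log|a|$
converges in $L^1$ because $u$ is regular. Now \eqref{Greal}, \eqref{Gimag} and
$|d\mu|=|dk|/(2\sqrt{|k|})$ give $|u(x)|\le\cA(u)$. \qed

\section{Proof of Proposition \ref{prop:spec}}\label{sec:spec}

We first recall the Darboux transformation. Equation \eqref{DNLS} is the compatibility
condition of \eqref{KN} and
\begin{equation}\label{KNt}
\partial_t\psi=\begin{pmatrix}-2ik^2-ik|u|^2&\mu\big(iu'-(2k+|u|^2)u\big)\\
\mu\big(-i\bar u'-(2k+|u|^2)\bar u\big)&2ik^2+ik|u|^2\end{pmatrix}\psi .
\end{equation}
Let $\nu=\alpha+i\beta\in\Omega$ and $z=\nu^2$. To the line spanned by
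$\varphi\in\C^2\setminus\{0\}$ we attach
\[
\tau=\frac\alpha\beta\,\frac{|\varphi_2|^2-|\varphi_1|^2}{|\varphi|^2},\qquad
\omega=\frac{2i\varphi_1\bar\varphi_2}{|\varphi|^2},\qquad
A=\frac{\tau+i}{\tau-i},\qquad B=\frac{-2\alpha\omega}{\tau-i},
\]
and the matrix
\begin{equation}\label{T}
T(\mu)=\begin{pmatrix}Ak-|z|&B\mu\\ \bar B\mu&\bar Ak-|z|\end{pmatrix}.
\end{equation}
The pair $(\tau,\omega)$ ranges over the ellipsoid $|\omega|^2+\beta^2\tau^2/\alpha^2=1$. One
checks that $T(\nu)\varphi=0$ and $\det T=(k-z)(k-\bar z)$.

\begin{lem}[\cite{Im,XHW}; see also \cite{PSS}]\label{lem:darboux}
Let $\varphi\neq0$ solve \eqref{KN} at $\mu=\nu$ with a smooth potential $v$. Then $T$ maps
solutions of \eqref{KN} for $v$ to solutions for the potential
\begin{equation}\label{DT}
u=A^2v-2iAB=A^2v+4\alpha\omega\frac{1-i\tau}{(1+i\tau)^2}.
\end{equation}
If $v$ solves \eqref{DNLS} and $\varphi$ also solves \eqref{KNt}, then the same holds for
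\eqref{KNt}, and $u$ solves \eqref{DNLS}.
\end{lem}

\noindent For $v=0$ and $\varphi=(-ie^{izx},e^{-izx})^T$ we get
$(\tau,\omega)=(\tau_\nu,\omega_\nu)$ and $u=Q_\nu$.

Next we prove an estimate that is local in $k$. Let $k_c\in\overline{\C_+}$, $k_*\in\R$,
$\ell>0$, and put $D_r=\{|k-k_c|<r\ell\}$. Consider a system
\begin{equation}\label{sys}
\Psi'=\begin{pmatrix}i\vartheta&q_1\\q_2&-i\vartheta\end{pmatrix}\Psi
\end{equation}
whose coefficients are continuous on $\R\times D_4$ and holomorphic in $k$. Assume that, for
a compactly supported function $V$,
\begin{equation}\label{hyp}
|q_1|+|q_2|\le V(x),\qquad|\vartheta-k+k_*|\le\eps_0\ell+V(x),\qquad
V_n:=\int_{n/\ell}^{(n+1)/\ell}V\le\eps_0\quad(n\in\mathbb Z).
\end{equation}
Put $\eps^2=\sum_nV_n^2$. Let $\Psi$ be the solution that equals
$(0,e^{-i\int_0^x\vartheta})^T$ near $-\infty$, and let $F(k)$ be the value of
$e^{i\int_0^x\vartheta}\Psi_2$ near $+\infty$. We say that the system has \emph{type $\pm$}
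if $k_c$ is real and, for real $k$, $\vartheta$ is real and $q_2=\pm\bar q_1$.

\begin{lem}\label{lem:local}
The following hold if the absolute constant $\eps_0$ is small enough.
\begin{enumerate}
\item[(a)] If $\Im k_c\ge\ell/2$ and $\eps\le\eps_0$, then $F(k_c)\ne0$.
\item[(b)] If the system has type $+$, then $F$ has no zero in $D_2\cap\overline{\C_+}$.
\item[(c)] If the system has type $+$ or $-$, and $\eps\le\eps_0$, then
\[
\int_{D_1\cap\R}\big|\log|F|\big|\,dk+\sum_{k\in D_1\cap\C_+,\ F(k)=0}\Im k\lesssim\eps^2\ell .
\]
\end{enumerate}
\end{lem}

\begin{proof}
Rescale so that $\ell=1$. In (b) and (c), let $k\in D_3$ and $y=\Im k\ge0$. Since
$\vartheta$ is real for real $k$, Cauchy's estimate gives $|\Im\vartheta-y|\le y(\eps_0+V)$.
Therefore
\begin{equation}\label{kernel}
\big|e^{2i\int_{x'}^x\vartheta}\big|\le Ce^{-y(x-x')}\qquad(x'\le x).
\end{equation}
In (a), \eqref{hyp} gives \eqref{kernel} directly at $k=k_c$, with $y=\frac12$. Put
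$V_y(x)=\int_{-\infty}^xe^{-y(x-x')}V(x')\,dx'$. Young's inequality for sequences gives
$\int VV_y\lesssim\eps^2/y$.

The vector $\zeta=e^{i\int_0^x\vartheta}\Psi$ satisfies
$\zeta_1'=2i\vartheta\zeta_1+q_1\zeta_2$ and $\zeta_2'=q_2\zeta_1$. By \eqref{kernel},
$|\zeta_1(x)|\le CV_y(x)\sup_{x'\le x}|\zeta_2(x')|$. Gronwall's inequality yields
\begin{equation}\label{Fup}
|F-1|\le e^{C\eps^2/y}-1 .
\end{equation}
This proves (a).

For (b), consider the equation $f'=2i\vartheta f+q_1-q_2f^2$ satisfied by $\Psi_1/\Psi_2$.
Solve it on $[n,n+1]$ with $f(n)=f_0$, where $|f_0|\le1$ and $k\in D_3$. By \eqref{hyp} the
solution exists, is holomorphic in $(k,f_0)$, and satisfies
\[
e^{-2i(k-k_*)(x-n)}f(x)=f_0+O(\eps_0).
\]
Let $|f_0|=1$. Then $\log|f(n+1)|+2\Im k$ is harmonic and $O(\eps_0)$ on $D_3$. It vanishes
for real $k$, because the equation then preserves the unit circle. So it is
$O(\eps_0|\Im k|)$ on $\overline{D_2}$, and $|f(n+1)|\le1$ on
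$\overline{D_2}\cap\overline{\C_+}$. By the maximum principle in $f_0$, the last bound holds
for all $|f_0|\le1$. Induction on $n$ shows that, for these $k$, the ratio $f=\Psi_1/\Psi_2$
satisfies $|f|\le2$ on $\R$. Hence $F=\exp\int q_2f\ne0$, which is (b). Moreover
\eqref{kernel} gives $|f|\lesssim V_y$, so
\begin{equation}\label{Flow}
\big|\log|F|\big|\lesssim\eps^2/y\qquad\text{for type }+.
\end{equation}

For (c), apply the Poisson--Jensen formula to $F$ in the half-disc $D_2\cap\C_+$ at the point
$k_c+\frac32i$, where $\log|F|=O(\eps^2)$ by \eqref{Fup}. The density of harmonic measure is
$\lesssim\Im k$ on the arc and $\gtrsim1$ on $D_1\cap\R$. The Green function is
$\gtrsim\Im k$ on $D_1\cap\C_+$. For type $-$ and real $k$, $|\Psi|$ is constant, so
$|F|\le1$; we bound $\log|F|$ on the arc from above by \eqref{Fup}. For type $+$ and real
$k$, $|\Psi_2|^2-|\Psi_1|^2$ is constant, so $|F|\ge1$; there are no zeros, and we bound
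$\log|F|$ on the arc from below by \eqref{Flow}. In both cases (c) follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:spec}]
Put $k_*=\xi/2$ and $K=C_1\delta^{1/2}$. We choose $C_1$ large and then $\delta$ small. Let
\[
\kappa(k)=\min(|k-1|,|k-k_*|),\qquad\ell(k)=\tfrac1{10}\min(|k|,\kappa(k)).
\]
By \eqref{H} and Hardy's inequality,
\begin{equation}\label{hardy}
\|h'\|_{L^2}+\|\jx^{-1}h\|_{L^2}+\|\jx^{-2}h\|_{L^1}\lesssim\delta .
\end{equation}

\emph{Step 1: conjugating away the soliton.} Let $T_0$ be the matrix \eqref{T} that produces
$Q_{1+i\beta_0}$ from $v=0$, and let $z_0=(1+i\beta_0)^2$. For $k\ne z_0,\bar z_0$, the
substitution $\psi=T_0e^{ik_*x\sigma_3}\phi$ turns \eqref{KN} into
\begin{equation}\label{phi}
\phi'=\big(i(k-k_*)\sigma_3+\mu\widetilde H\big)\phi,\qquad
\widetilde H=\widetilde T^{-1}H\widetilde T,\qquad H=\begin{pmatrix}0&h\\ \bar h&0\end{pmatrix},
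\end{equation}
where $\widetilde T=e^{-ik_*x\sigma_3}T_0e^{ik_*x\sigma_3}$. Let
$\phi=(0,e^{-i(k-k_*)x})^T$ near $-\infty$. Computing the diagonal limits of $T_0$ at
$\pm\infty$, we obtain
\begin{equation}\label{afactor}
a(k)=\frac{\bar z_0}{z_0}\,\frac{k-z_0}{k-\bar z_0}\ e^{i(k-k_*)x}\phi_2(x)\qquad
\text{for $x$ near }+\infty .
\end{equation}
The right side is even and holomorphic in $\mu$ as long as $k\ne z_0,\bar z_0$. So $u$ is
regular.

On the support of $h$ we have $|\tau_{1+i\beta_0}(x)|\gtrsim|x|$ and
$\beta_0\lesssim\jx^{-1}$. There it follows that
\[
|\widetilde T-(k-1)I|+|\partial_x\widetilde T|\lesssim\langle k\rangle\jx^{-1}.
\]
If $|k-1|\ge K/2$, then $|\det\widetilde T|\gtrsim|k-1|^2$. Since
$\widetilde H-H=\widetilde T^{-1}[H,\widetilde T]$, we get
\begin{align}
|\widetilde H-H|&\lesssim\frac{|h|}{|k-1|\jx}+\frac{|h|}{|k-1|^2\jx^2}
&&\text{if }|k|\lesssim1,\ |k-1|\ge K/2,\label{near}\\
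|\widetilde H|&\lesssim|h|,\qquad|\partial_x\widetilde H|\lesssim|h'|+\jx^{-1}|h|
&&\text{if }|k-1|\gtrsim\langle k\rangle.\label{far}
\end{align}
The matrices
$\left(\begin{smallmatrix}c_1&c_2\\ \pm\bar c_2&\bar c_1\end{smallmatrix}\right)$ form a real
algebra $\mathfrak A_\pm$, closed under inversion, on which the determinant is real. For
$\pm k>0$ it contains $i\sigma_3$, $\mu H$ and $\widetilde T$. A trace-free system with
coefficients in $\mathfrak A_\pm$ for real $k$ has type $\pm$.

\emph{Step 2: diagonalization.} The potential in \eqref{phi} need not be small in $L^2$, so
we diagonalize its slowly varying part. Fix $k_c\in\overline{\C_+}\setminus\{0\}$ with
$\kappa:=\kappa(k_c)\ge K$, and let $\ell=\ell(k_c)$. On $D_4$ the function $\mu=\sqrt k$ is
holomorphic, and $|k|$, $|k-1|$, $|k-k_*|$ are comparable to their values at $k_c$. Put
$H_0=H$ if $|k_c|\le2+2k_*$, and $H_0=\widetilde H$ otherwise. The trace-free matrix
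\[
Y=i\sigma_3+\frac{\mu H_0}{k-k_*}
\]
is within $O(1/C_1)$ of $i\sigma_3$. Let $\gamma=\sqrt{\det Y}$, so that $Y^2=-\gamma^2I$.
Let $\mathsf P$ be the matrix $\gamma I-iY\sigma_3$ divided by the square root of its
determinant, with principal roots in both cases. Then
$\mathsf P^{-1}Y\mathsf P=i\gamma\sigma_3$ and $\det\mathsf P=1$. Also $\mathsf P$ is a
holomorphic function of $Y$, and $\mathsf P=I$ off the support of $h$. With
$\phi=\mathsf P\Psi$ we arrive at
\[
\Psi'=\Big(i(k-k_*)\gamma\sigma_3+\mu\,\mathsf P^{-1}(\widetilde H-H_0)\mathsf P
-\mathsf P^{-1}\partial_x\mathsf P\Big)\Psi .
\]
This system has the form \eqref{sys}, and it has type $\pm$ when $\pm k_c>0$. By
\eqref{afactor}, $a$ and $F$ have the same zeros in $D_4$, and $|a|=|F|$ on $D_4\cap\R$.

We check \eqref{hyp}. If $H_0=H$, then $\gamma^2=1-k|h|^2/(k-k_*)^2$, so
$|(k-k_*)(\gamma-1)|\lesssim|k_c|\delta/\kappa$. Otherwise this quantity is
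$\lesssim(|k_c|\delta)^{1/2}$. In both cases it is at most $\eps_0\ell$. By \eqref{near} and
\eqref{far}, we may therefore take
\[
V=C|k_c|^{1/2}\Big(\frac{|h'|}\kappa+\frac{|h|}{\kappa\jx}+\frac{|h|}{\kappa^2\jx^2}\Big).
\]
The expression $(\sum V_n^2)^{1/2}$ is subadditive in $V$, and it is bounded both by
$\ell^{-1/2}\|V\|_{L^2}$ and by $\|V\|_{L^1}$. So \eqref{hardy} gives
\begin{equation}\label{eps}
\eps\lesssim\delta|k_c|^{1/2}\big(\kappa^{-1}\ell^{-1/2}+\kappa^{-2}\big)
\lesssim\delta(\kappa^{-1}+\kappa^{-2}).
\end{equation}
Since $\kappa\ge K$, we have $\eps\le\eps_0$.

\emph{Step 3: the zeros.} Let $k\in\C_+$ be a zero of $a$ with $\kappa(k)\ge2K$. Lemma
\ref{lem:local}(a), with $k_c=k$, gives $\Im k<\ell(k)/2$. Then Lemma \ref{lem:local}(b),
with $k_c=\Re k$, gives $\Re k<0$.

If $k_*\ne1$, there is no zero in $\C_+$ with $|k-k_*|<2K$. To see this, apply Lemma
\ref{lem:local}(b) directly to \eqref{phi}, with $k_c=k_*$,
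$\ell=\frac1{10}\min(k_*,|k_*-1|)$ and $V=C|h|$. Note that (b) does not require $\eps$ to be
small.

Since $|a|\ge1$ on $\R_+$, we have shown that $a$ does not vanish on the boundary of the
half-disc $\{k\in\C_+:|k-1|<2K\}$. This remains true with $sh$ in place of $h$, for
$0\le s\le1$. For $s=0$ the only zero is $z_0$. By the argument principle, for $s=1$ the
half-disc contains exactly one zero $z$, and it is simple.

\emph{Step 4: summation.} Both integrands in $\cA$ are
$\lesssim(\sqrt l+l)|k|^{-1/2}$, where $l=\big|\log|a|\big|$. A zero with $\Re k_j<0$
satisfies $\Re\sqrt{k_j}\lesssim|k_j|^{-1/2}\Im k_j$. So for real $k_c$ as in Step 2, Lemma
\ref{lem:local}(c) and the Cauchy--Schwarz inequality bound the part of $\cA(u)$ that comes
from $D_1$ by $C\eps\ell|k_c|^{-1/2}$.

If $\kappa(k)\ge2K$ and $0\le\Im k<\ell(k)/2$, then every real $k_c$ with
$|k_c-\Re k|\le\ell(k)/4$ is as in Step 2, and its disc $D_1$ contains $k$. We may thus
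integrate the last bound against $dk_c/\ell(k_c)$. The real set $\{\kappa<2K\}$ contributes
$O(K)$ to $\cA$, because $\arccos$ is bounded. By Step 3 and \eqref{eps},
\[
\cA(u)-4\Re\sqrt z\lesssim K+\delta\int_{\{k\in\R:\,\kappa(k)\ge K\}}
\frac{\kappa(k)^{-1}+\kappa(k)^{-2}}{|k|^{1/2}}\,dk
\lesssim K+\frac\delta K\lesssim\delta^{1/2}.\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{thm:main} and Theorem \ref{thm:energy}}\label{sec:stab}

We begin with the removal of a zero, as in \cite{PSS,BP,HKV}. Let $u\in\cS$ and $a_u(z)=0$,
where $z=\nu^2$ and $\nu=\alpha+i\beta\in\Omega$. Let $v$ be the Darboux transform of $u$ by
the eigenfunction $\psi^-(\cdot,\nu)$, which is a multiple of $\psi^+(\cdot,\nu)$. For this
solution $\omega\in\cS$ and $\tau(\pm\infty)=\mp\alpha/\beta$. Hence $v\in\cS$, and the
limits of $T$ at $\pm\infty$ give
\begin{equation}\label{av}
a_v(k)=\frac z{\bar z}\,\frac{k-\bar z}{k-z}\,a_u(k).
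\end{equation}
If $u(t)$ solves \eqref{DNLS}, so does $v(t)$, because $e^{2iz^2t}\psi^-$ solves \eqref{KNt}.

The adjugate of $T$ is the matrix \eqref{T} attached to $(-\tau,A\omega)$. Its kernel at
$\mu=\nu$ is the range of $T(\nu)$, which is spanned by a solution of \eqref{KN} for $v$. So
$u$ is recovered from $v$ by \eqref{DT}. From now on $(\tau,\omega)$ refers to this inverse
transformation, so that $\tau(\pm\infty)=\pm\alpha/\beta$. A direct computation from
\eqref{KN} gives
\begin{equation}\label{ode}
\begin{gathered}
\tau'=4\alpha^2-4\beta^2\tau^2+2\alpha\Re\big((1+i\tau)\bar v\omega\big),\\
|\omega'-(2i\Re z-4\beta^2\tau)\omega|\le4|\nu||v| .
\end{gathered}
\end{equation}
By \eqref{DT} and \eqref{ode}, $|u|^2-|v|^2=4\tau'/(1+\tau^2)$. Thus
$M(u)-M(v)=4\pi-4\arg z$. By \eqref{expand} and \eqref{av}, $P(u)-P(v)=-8\Im z$ and
$E(u)-E(v)=-8\Im(z^2)$. Put $\Pi=P-2M$ and $\varrho=|\nu-1|$. Taylor expansion at $z=1$ gives
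\begin{equation}\label{shift}
\begin{gathered}
M(u)-M(v)=4\pi+O(\varrho),\qquad\Pi(u)-\Pi(v)=-8\pi+O(\varrho^2),\\
S(u)-S(v)=16\pi+O(\varrho^3).
\end{gathered}
\end{equation}
The leading terms are $M(Q)$, $\Pi(Q)$ and $S(Q)$.

\begin{lem}\label{lem:recon}
There is $c>0$ such that the following holds for small $K$, with $L=c/K$. If $|\nu-1|\le K$
and $\|v\|_{L^\infty}\le K$, then after a translation and a phase rotation of $u$,
\begin{align}
\|u-Q_\nu\|_{L^\infty(-L,L)}&\lesssim\|v\|_{L^\infty},\label{core}\\
\|u-Q\|_{L^p}&\lesssim K^{1-1/p}+\|v\|_{L^p}\qquad(2<p\le\infty).\label{Lp}
\end{align}
\end{lem}

\begin{proof}
Since $\tau$ changes sign, we can arrange that $\tau(0)=0$ and $\omega(0)=1$. The pair
$(\tau_\nu,\omega_\nu)$ has the same initial values and solves \eqref{ode} with $v=0$. Let
$\eta=\|v\|_{L^\infty}$, and note that $\beta^2|\tau|\le\alpha\beta\lesssim K$. On
$|x|\le1/K$, Gronwall's inequality gives in turn
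\[
|\tau|\lesssim|x|,\qquad|\tau-\tau_\nu|\lesssim\eta|x|\jx,\qquad
|\omega-\omega_\nu|\lesssim\eta|x| .
\]
On the same interval, $|\tau_\nu-4x|\lesssim K|x|\jx$ and
$|\omega_\nu-e^{2ix}|\lesssim K|x|$. If $c$ is small, it follows that $\tau/x\ge2$ and
$\tau_\nu/x\ge2$ for $0<|x|\le L$. The function $(1-i\tau)/(1+i\tau)^2$ is
$O(\langle\tau\rangle^{-1})$ and its derivative is $O(\langle\tau\rangle^{-2})$. So
\eqref{DT} gives \eqref{core}, and also $|u-Q|\lesssim K$ on $[-L,L]$.

Next, $|u|\le|v|+s$, where
\[
s=s(\tau)=4\Big(\frac{\alpha^2-\beta^2\tau^2}{1+\tau^2}\Big)^{1/2}.
\]
By \eqref{ode},
\begin{equation}\label{barrier}
\frac{4\tau'}{1+\tau^2}\ge s^2-2s|v| .
\end{equation}
Since $s(\pm L)>2K$, the function $\tau$ crosses the levels $\pm L$ only upwards. Hence
$|\tau|>L$ and $s\lesssim K$ for $|x|\ge L$. This proves \eqref{Lp} for $p=\infty$. For
$p<\infty$, multiply \eqref{barrier} by $s^{p-2}$ and integrate:
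\[
\int_{|x|>L}s^p\,dx\le2\int_{|x|>L}s^{p-1}|v|\,dx+C\int_L^\infty\tau^{-p}\,d\tau .
\]
Young's inequality and $\|Q\|_{L^p(|x|>L)}\lesssim K^{1-1/p}$ finish the proof.
\end{proof}

For a given $\xi$ we write $u(t,x)=e^{i\xi x-i\xi^2t}w(t,x-2\xi t)$, and we put $\rho=|w|^2$
and $J=\Im(\bar ww')$. Then
\begin{equation}\label{w}
\partial_tw=iw''-(\rho w)'-i\xi\rho w,\qquad\partial_t\rho+\big(2J+\tfrac32\rho^2\big)'=0 .
\end{equation}

\subsection*{Proof of Theorem \ref{thm:main}}
\emph{Step 1: smooth data.} Let $u_0$ be as in Proposition \ref{prop:spec}, and let $u$ be
the corresponding Schwartz solution. Since $a$ is conserved, we can remove the zero
$z=\nu^2$ at every time. By \eqref{av}, $v(t)$ is regular and
$\cA(v(t))=\cA(u_0)-4\Re\nu$. Propositions \ref{prop:amp} and \ref{prop:spec} give
\begin{equation}\label{vsmall}
|\nu-1|+\sup_{t\in\R}\|v(t)\|_{L^\infty}\le K:=C\delta^{1/2}.
\end{equation}
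By Lemma \ref{lem:recon}, $\dist_{L^\infty}(u(t),\cO)\lesssim\delta^{1/2}$ for all $t$. In
particular $|u|\le5$.

\emph{Step 2: a bound on finite time intervals.} We claim that these solutions satisfy
\begin{equation}\label{growth}
\|w'(t)\|_{L^2}\le Ce^{C|t|}\|w'(0)\|_{L^2},
\end{equation}
with $C$ depending only on $\xi$. Let $\Gamma(w)=\frac32\int\rho J$. Its derivative is
$d\Gamma(w)g=6\int|w|^2\Im(\bar gw')$. Let $m$ be the mollification of $w$ in $x$ at scale
$r$, so that $\|w-m\|_{L^2}\lesssim r\|w'\|_{L^2}$. We can then fix $r$ so that
$|\Gamma(w)-\Gamma(m)|\le\frac12\|w'\|_{L^2}^2$. With
$\Phi(\rho)=\frac\xi2\rho^2+\frac12\rho^3$, the quantity
\[
\mathcal F=\|w'\|_{L^2}^2+\Gamma(w)-\Gamma(m)=(E-2\xi P+\xi^2M)(u)-\int\Phi(\rho)-\Gamma(m)
\]
is comparable to $\|w'\|_{L^2}^2$. By \eqref{w},
\[
\frac d{dt}\int\Phi(\rho)=2\int\Phi''(\rho)\rho'J=O(\|w'\|_{L^2}^2),\qquad
\big\|\partial_tm+i\xi|m|^2m\big\|_{L^2}\lesssim\|w'\|_{L^2}.
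\]
Also $d\Gamma(m)(i|m|^2m)=-\int(|m|^6)'=0$. Hence $|d\mathcal F/dt|\lesssim\mathcal F$, which
proves \eqref{growth}.

\emph{Step 3: general data.} Let $h$ satisfy \eqref{H}. Mollify $h$ at scale $1/n$ and
multiply by a cutoff $\chi(x/n)$. For large $n$ this gives $h_n\in C_c^\infty$ satisfying
\eqref{H} with $2\delta$. Let $u_n$ be the solution with data $Q_{1+i\beta_n}+e^{i\xi x}h_n$,
where $\beta_n\to0$ so fast that Step 1 applies.

By \eqref{growth}, $u_n$ is bounded in $Z_\xi$ on each bounded time interval. On such an
interval, mollification at a scale $r\le1$ changes $w_n$ by $O(r^{1/2})$ in $L^\infty$, and
by \eqref{w} the mollified function has time derivative $O(r^{-3/2})$. So $u_n$ is H\"older
continuous of order $\frac12$ in $x$ and $\frac14$ in $t$, uniformly in $n$ and $x$. A
subsequence converges locally uniformly to a solution $u$ in $Z_\xi$ with data $u_0$.

Let $e^{i\theta_n(t)}Q(\cdot-y_n(t))$ be the approximation of $u_n(t)$ from Step 1. By the
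H\"older bound, $y_n$ changes by at most $1$ over a short time interval whose length does not
depend on $n$. Also $|y_n(0)|\le1$. So $y_n(t)$ is bounded in $n$ for each $t$, and the
estimate of Step 1 passes to the limit.

\emph{Step 4: uniqueness.} We adapt the gauge argument of \cite{HO}. Let $u_1,u_2$ be
solutions in $Z_\xi$ with the same data, and work on a bounded time interval. For $R\ge1$,
\eqref{w} gives
\[
\Big|\frac d{dt}\int e^{-|x|/R}|w_1-w_2|^2\Big|
\lesssim\int e^{-|x|/R}\big(|w_1-w_2|^2+|w_1'|^2+|w_2'|^2\big).
\]
Applying Gronwall's inequality and letting $R\to\infty$, we get $u_1-u_2\in L^\infty_tH^1$.
For $j=1,2$ define
\[
\Theta_j=\int_0^x|u_0|^2\,dx'-\int_0^t\Big(2\Im(\bar u_ju_j')+\tfrac32|u_j|^4\Big)dt',\qquad
f_j=e^{i\Theta_j}u_j,\qquad g_j=f_j'-\tfrac i2|f_j|^2f_j .
\]
Local conservation of mass gives $\Theta_j'=|u_j|^2$, and then
\[
i\partial_tf_j+f_j''=if_j^2\bar g_j,\qquad i\partial_tg_j+g_j''=-ig_j^2\bar f_j .
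\]
The chain rules used here are justified by mollification, since
$u_j\in L^\infty_tH^1_{\rm loc}$ and $\partial_tu_j\in L^\infty_tH^{-1}_{\rm loc}$. We have
$f_j\in L^\infty_{t,x}$, $g_j\in L^\infty_t(L^2+L^\infty)$ and
$\Theta_1-\Theta_2\in L^\infty_tH^1$. Therefore
\[
\Delta=\sup_{|t|\le t_0}\big(\|f_1-f_2\|_{L^2}+\|g_1-g_2\|_{L^2}\big)
\]
is finite. By the definition of $g_j$, it controls $f_1-f_2$ in $H^1$, and hence in
$L^\infty$. So the differences of the two nonlinearities are $O(\Delta)$ in $L^1+L^2$.
Strichartz estimates give $\Delta\lesssim(t_0^{3/4}+t_0)\Delta$, and thus $\Delta=0$ for
small $t_0$. Since $\partial_t\Theta_j=-2\Im(\bar f_jg_j)-\frac12|f_j|^4$, it follows that
$\Theta_1=\Theta_2$ and $u_1=u_2$ for $|t|\le t_0$. Iteration completes the proof. \qed

\subsection*{Proof of Theorem \ref{thm:energy}}
Put $\cN(f)=\|f'-2if\|_{L^2}^2+\|f\|_{L^4}^4$. If $f\in H^1$ and $\|f\|_{L^\infty}$ is small,
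then
\begin{equation}\label{coercive}
\begin{gathered}
|S(f)-\cN(f)|\le\tfrac12\cN(f),\\
|S(Q+f)-16\pi-\cN(f)|\le\tfrac12\cN(f)+C\|f\|_{L^\infty}^2 .
\end{gathered}
\end{equation}
The first bound is immediate from \eqref{action}. For the second, note that $e^{-2ix}Q$ has
modulus $W=4(1+16x^2)^{-1/2}$ and phase derivative $-\frac34W^2$, and that
$-W''+2W^3-\frac3{16}W^5=0$. By \eqref{action}, $Q$ is a critical point of $S$. With
$f=e^{2ix}g$, the remaining terms of $S(Q+f)-S(Q)-\cN(f)$ are bounded by
\[
C\int\big(\jx^{-1}+|g|^2\big)|g||g'|+\jx^{-2}|g|^2+\jx^{-1}|g|^3+|g|^6 ,
\]
and Young's inequality gives \eqref{coercive}.

Now let $u_0=Q+e^{2ix}h$ with $\|h'\|_{L^2}+\|h\|_{L^4}\le\delta$. Then
$\|h\|_{L^\infty}\lesssim\delta$. Consider the solutions $u_n$ of Step 3 above, with $\xi=2$,
and their transforms $v_n$. For large $n$, \eqref{coercive} gives
$|S(u_n)-16\pi|\lesssim\delta^2$. By \eqref{shift}, \eqref{vsmall} and \eqref{coercive},
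\[
\|v_n(t)\|_{L^4}^4\le2S(v_n)\lesssim\delta^{3/2}.
\]
By Lemma \ref{lem:recon}, after a translation and a phase rotation we have $u_n(t)=Q+f$ with
$\|f\|_{L^\infty}\lesssim\delta^{1/2}$ and $\|f\|_{L^4}\lesssim\delta^{3/8}$. The second
bound in \eqref{coercive} then gives $\|f'-2if\|_{L^2}\lesssim\delta^{1/2}$. These estimates
pass to the limit as in Step 3, by weak lower semicontinuity. \qed

\medskip
This also gives stability in $H^1$. Suppose that $u_n(0)\to Q$ in $H^1$, and let $t_n\in\R$.
By Theorem \ref{thm:energy}, $u_n(t_n)\to Q$ in $X_4$ modulo the two symmetries. Since
$M(u_n)\to M(Q)$, the convergence is strong in $L^2$, and hence in $H^1$.

\section{Proof of Theorem \ref{thm:sharp}}\label{sec:sharp}

We use $w,\rho,J$ as in \eqref{w}, with $\xi=2$. Schwartz solutions satisfy the local
momentum law
\begin{equation}\label{mom}
\partial_t\big(J+\tfrac12\rho^2\big)
+\big(2|w'|^2-\tfrac12\rho''+\rho^2+3\rho J+\rho^3\big)'=0 .
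\end{equation}
We need two consequences. The first is an interaction Morawetz estimate in the manner of
\cite{CGT,PV}, and the second is a virial estimate.

\begin{lem}\label{lem:disp}
\begin{enumerate}
\item[(a)] Let $v$ be a Schwartz solution with $\sup_t\|v(t)\|_{L^\infty}\le K$, where $K$ is
small. Then there are both positive and negative times $t$ at which
\[
\|v(t)\|_{L^\infty}^5+\|v(t)\|_{L^6}^6\lesssim K^4S(v).
\]
\item[(b)] Every Schwartz solution $u$ satisfies
\[
S(u)\lesssim\sup_{t\ge0}\big(\|u'(t)-2iu(t)\|_{L^2}^2+\|u(t)\|_{L^6}^6\big).
\]
\end{enumerate}
\end{lem}

\begin{proof}
(a) Let $w$ correspond to $v$, and put
$I(t)=\int(J+\frac12\rho^2)(x)\int_{-\infty}^x\rho\,dx'\,dx$. This is bounded in $t$, by
conservation of $M$ and $S$ and by \eqref{coercive}. From \eqref{w}, \eqref{mom} and the
identity $\rho|w'|^2-J^2=\frac14(\rho')^2$ we get
\[
\frac{dI}{dt}=\int(\rho')^2+\rho^3+\tfrac12\rho^2J+\tfrac14\rho^4
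\ge\int\Big((\rho')^2+\tfrac12\rho^3\Big)-\tfrac18K^4\|w'\|_{L^2}^2 .
\]
Since $\|w'\|_{L^2}^2\le2S(v)$, there are times of either sign at which
$\int(\rho')^2+\rho^3\lesssim K^4S(v)$. Finally,
$\|\rho\|_{L^\infty}^{5/2}\lesssim\int\rho^{3/2}|\rho'|\lesssim\int(\rho')^2+\rho^3$.

(b) Denote the supremum by $B^2$, and let $U=\|xw\|_{L^2}$. By \eqref{w},
$|\frac d{dt}U^2|\lesssim UB$, so $U(t)\le U(0)+CBt$. Also
$|\int x(J+\frac12\rho^2)|\lesssim UB$. On the other hand, \eqref{mom} gives
$\frac d{dt}\int x(J+\frac12\rho^2)=S(u)+O(B^2)$. Letting $t\to\infty$, we obtain
$S(u)\lesssim B^2$.
\end{proof}

\subsection*{Proof of (i)}
We have $d\Pi(Q)Q=2\Pi(Q)+\|Q\|_{L^4}^4=16\pi\ne0$. So we can fix $f\in C_c^\infty$ with
$\|f\|_{H^1}\le\frac12$ and $d\Pi(Q)f\ne0$. Take $u_0=Q_{1+i\beta_0}+\delta f$, with $\beta_0$
so small that \eqref{vsmall} applies and $\|Q_{1+i\beta_0}-Q\|_{H^1}\le\delta^2$. Then
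\[
|M(u)-4\pi|\lesssim\delta,\qquad|\Pi(u)+8\pi|\gtrsim\delta,\qquad|S(u)-16\pi|\lesssim\delta^2 .
\]
By \eqref{shift}, $M(v)\lesssim\delta+\varrho$ and $S(v)\lesssim\delta^2+\varrho^3$, where
$\varrho=|\nu-1|\le K=C\delta^{1/2}$. Since $\Pi=\int J+\frac12\rho^2$, \eqref{coercive}
gives
\[
|\Pi(v)|\lesssim\big(M(v)S(v)\big)^{1/2}+S(v)\lesssim\varrho^2+\delta^{5/4}.
\]
Using \eqref{shift} again, we find $\delta\lesssim\varrho^2+\delta^{5/4}$. Thus
$\varrho\gtrsim K$.

With $L=c/K$ as in Lemma \ref{lem:recon}, we claim that for small $\delta$
\begin{equation}\label{sep}
\inf_{q\in\cO}\|Q_\nu-q\|_{L^4(L/2,L)}\gtrsim K^{3/4}.
\end{equation}
Otherwise there is a sequence $K\to0$ with $(\nu-1)/K\to a_1+ia_2\neq0$, along which some
$q\in\cO$ satisfies $\|Q_\nu-q\|_{L^4(L/2,L)}=o(K^{3/4})$. Apply the rescaling
$g\mapsto K^{-1}e^{-2iX/K}g(X/K)$. On $c/2<X<c$, the rescaled $Q_\nu$ tends to
\[
\frac{4ia_2\,e^{4ia_1X}}{\sinh(4a_2X)},
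\]
which is read as $ie^{4ia_1X}/X$ if $a_2=0$. Along a subsequence, the rescaled $q$ tends
almost everywhere to $0$ or to a function $e^{i\theta}/(X-X_0)$. By Fatou's lemma the two
limits agree. This is impossible, since the first is not a rational function. So \eqref{sep}
holds.

By Lemma \ref{lem:disp}(a), there is $t>0$ with $\|v(t)\|_{L^\infty}\lesssim K^{7/5}$. At
this time, normalize $u(t)$ as in Lemma \ref{lem:recon}. Then \eqref{core} and \eqref{sep}
give $\|u(t)-q\|_{L^4(L/2,L)}\gtrsim K^{3/4}$ for all $q\in\cO$. By H\"older's inequality,
also $\|u(t)-q\|_{L^\infty}\gtrsim K$. \qed

\subsection*{Proof of (ii)}
We let many small solitons collide. The properties of multi-solitons that we need are
classical, and we include their short proofs. Take $\nu_j=\alpha_j+i\beta_j\in\Omega$,
$0\le j\le N$, such that the numbers $z_j=\nu_j^2$ have distinct real parts. Put
$\zeta_j=-ie^{2iz_jx-4iz_j^2t}$. Starting from $v=0$, apply Lemma \ref{lem:darboux}
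successively. At step $j$ use the parameter $\nu_j$ and the line spanned by
$T_{j-1}(\nu_j)\cdots T_0(\nu_j)(\zeta_j,1)^T$. This produces a solution
$u=\mathcal U(\zeta_0,\dots,\zeta_N)$, where $\mathcal U$ is smooth on the product of $N+1$
Riemann spheres.

The vector $(-i,1)^T$ has $(\tau,\omega)=(0,1)$ and is an eigenvector of the corresponding
matrix \eqref{T}. So $(\tau,\omega)=(0,1)$ at $(t,x)=(0,0)$ in every step, and \eqref{DT}
gives
\begin{equation}\label{peak}
u(0,0)=4\sum_j\alpha_j .
\end{equation}

The product $T_N\cdots T_0$ does not depend on the order in which the pairs
$(\nu_j,\zeta_j)$ are used. Indeed, two such products have the same determinant, and the same
kernels at its simple zeros $\pm\nu_j,\pm\bar\nu_j$. Their quotient is therefore entire and
bounded in $\mu$, and it equals $I$ at $\mu=0$. The leading coefficients of the product
determine $u$, so $\mathcal U$ does not depend on the order either.

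If $\zeta_i\in\{0,\infty\}$ for all $i\ne j$, use these pairs first. They give constant
diagonal matrices, so $\mathcal U$ reduces to a single soliton with parameter $\nu_j$. Now
$\zeta_i$ is exponentially close to $0$ or $\infty$ away from $x=4t\Re z_i$. Moreover
$\partial_x$ acts on $\zeta_i$ as a smooth vector field that vanishes at $0$ and $\infty$.
Hence $u(t)\in\cS$, and as $t\to-\infty$,
\begin{equation}\label{split}
\Big\|u(t)-\sum_je^{i\theta_j(t)}Q_{\nu_j}(\cdot-4t\Re z_j-y_j)\Big\|_{H^1\cap W^{1,\infty}}\to0
\end{equation}
for suitable phases $\theta_j(t)$ and constants $y_j$.

Choose $\nu_0=1+i\beta_0$ with $\beta_0$ small. Fix a small $\eta>0$. For $1\le j\le N$, take
$\alpha_j=\alpha:=\Lambda/N$ and distinct $\beta_j$ with $2\beta_j^2+\xi\in[\eta,2\eta]$.
Since $\xi\le0$, this is possible, and $\beta_j^2\ge\eta/2$. For large $N$ and $j\ge1$, the
formula for $Q_\nu$ gives
\[
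|Q_{\nu_j}|\le4\alpha\sech(4\alpha\beta_jx),\qquad
|Q_{\nu_j}'-i\xi Q_{\nu_j}|\le3\eta|Q_{\nu_j}| .
\]
Consequently $\|Q_{\nu_j}\|_{W^{1,\infty}}\lesssim\alpha$, and for $2<p<\infty$,
\[
\sum_{j\ge1}\|Q_{\nu_j}'-i\xi Q_{\nu_j}\|_{L^2}^2\lesssim\Lambda\eta^{3/2},\qquad
\sum_{j\ge1}\|Q_{\nu_j}\|_{W^{1,p}}^p\lesssim\Lambda\eta^{-1/2}\alpha^{p-2}.
\]
Take $\eta$ small, then $N$ large, and then $t_0<0$ with $|t_0|$ large. The solitons in
\eqref{split} separate, so $u(t_0)$ is within $\delta$ of $\cO$ in $Z_\xi\cap W^{1,p}$. By
\eqref{peak}, $|u(0,0)|\ge\Lambda$. A translation in $(t,x)$ and a phase rotation finish the
proof. \qed

\subsection*{Proof of (iii)}
Stability for $p=4$ and $p=2$ was shown in Section \ref{sec:stab}. Let $p\ne2,4$. Fix a
nonzero $\chi\in C_c^\infty((1,2))$ and a large number $\lambda$. For $\eta\to0$, put
\[
h=\eta\chi(x/R),\qquad R=\lambda\eta^{-\min(p,4)},\qquad u_0=Q_{1+i\beta_0}+e^{2ix}h ,
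\]
with $\beta_0$ sufficiently small in terms of $\eta$. Then \eqref{H} holds with
$\delta\lesssim\eta^2$. So \eqref{vsmall} holds with $K\lesssim\eta$.

Suppose that $p>4$. Then $\|u_0-Q\|_{X_p}\to0$, while $S(u)$ is comparable to $\lambda$ by
\eqref{coercive}. Modulo the symmetries, $u(t)=Q+f$, where $\|f\|_{L^\infty}\lesssim\eta$ by
\eqref{Lp} and $\|f\|_{L^4}^4\lesssim\lambda$ by \eqref{coercive}. Thus
$\|u(t)\|_{L^6}\lesssim1$ once $\eta$ is small. Lemma \ref{lem:disp}(b) gives
$\sup_t\|u'-2iu\|_{L^2}^2\ge c\lambda-C$. For large $\lambda$ this proves instability.

Suppose that $2<p<4$. Then $\dist_{L^p}(u_0,\cO)\ge1$ if $\lambda$ is large. From now on
constants may depend on $\lambda$. By \eqref{shift} and \eqref{coercive},
$M(v)\lesssim\eta^{2-p}$ and $S(v)\lesssim\eta^{4-p}$. By Lemma \ref{lem:disp}(a), there is
$t_0<0$ with $\|v(t_0)\|_{L^6}^6\lesssim\eta^{8-p}$. Interpolation gives
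\[
\|v(t_0)\|_{L^p}^p\le M(v)^{(6-p)/4}\big(\|v(t_0)\|_{L^6}^6\big)^{(p-2)/4}
\lesssim\eta^{(p-2)/2}.
\]
By \eqref{Lp}, modulo the symmetries, $u(t_0)=Q+f$ with $f\to0$ in $L^p\cap L^\infty$. Since
$S(u)\to16\pi$, \eqref{coercive} gives $\cN(f)\to0$. So $\dist_{X_p}(u(t_0),\cO)\to0$,
whereas $\dist_{X_p}(u(0),\cO)\ge1$. This proves instability. \qed

\end{document}
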